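\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\mycase}[1]{\noindent{\bf CASE #1\ }}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\lp}{lp}

\begin{document}
\title{Maximum Edge-Colorable Subgraphs of Multigraphs\\ to Within Two Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Maximum $k$-Edge-Colorable Subgraph problem asks for $k$ matchings that together contain as many edges as possible. In simple graphs, Vizing's theorem gives a $\frac{k}{k+1}$-approximation. In multigraphs, the known ratios are $1-O(1/\sqrt k)$, due to Feige, Ofek and Wieder, and those of Farnik, Kowalik and Soca{\l}a for $4\le k\le 13$.

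We show that for every $k$ and every edge-weighted multigraph, one can find in polynomial time $k+2$ matchings whose union is at least as heavy as any union of $k$ matchings. This gives a $\frac{k}{k+2}$-approximation. We also show that the ratio $1-c/k$ is NP-hard to achieve, for an absolute constant $c>0$. Thus the approximation threshold in multigraphs is $1-\Theta(1/k)$. Together with a separate argument for $k=4,5$, the algorithm improves the known ratio for every $k\ge4$.

The algorithm combines the Goldberg--Seymour theorem with a sharp rounding theorem, which preserves all odd-set inequalities and exceeds the degree bound by one. When the maximum degree is less than $k$, it solves the problem exactly.
\end{abstract}

\section{Introduction}

Our graphs may have parallel edges but have no loops. A set of edges is \emph{$k$-edge-colorable} if it is a union of $k$ matchings. A graph of maximum degree $\Delta$ needs at most $\Delta+1$ colors if it is simple~\cite{vizing}, and at most $\lfloor 3\Delta/2\rfloor$ colors in general~\cite{shannon}. The difference comes from dense sets of odd size. Let $E(S)$ be the set of edges with both ends in $S$, and define the \emph{density} of $G=(V,E)$ by
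\[
\Gamma(G)=\max\Big\{\frac{2|E(S)|}{|S|-1}\ :\ S\subseteq V,\ |S|\ge3\text{ odd}\Big\},
\]
with $\Gamma(G)=0$ if $|V|\le2$. At least $\max\{\Delta,\lceil\Gamma\rceil\}$ colors are necessary. By the Goldberg--Seymour conjecture, proved by Chen, Jing and Zang~\cite{CJZ}, $\max\{\Delta+1,\lceil\Gamma\rceil\}$ colors are enough.

With fewer colors, one wants to color as many edges as possible. Extending work of Kami\'nski and Kowalik~\cite{KK}, Farnik, Kowalik and Soca{\l}a~\cite{FKS} proved that for $\Delta\ge4$ a fraction $\Delta/(\lfloor3\Delta/2\rfloor-1)$ of the edges can be colored with $\Delta$ colors, unless some three vertices span $\lfloor3\Delta/2\rfloor$ edges. They asked what the further bottlenecks look like. Their motivation was to approximate the largest $k$-edge-colorable subgraph of a graph with arbitrary degrees.

The Goldberg--Seymour theorem decides, to within one color, whether all edges can be colored. It does not say which edges to give up when they cannot. We solve this selection problem to within two colors, for all $k$ and all edge weights.

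\subsection{Our Combinatorial Results}

Let $\delta(v)$ be the set of edges at a vertex $v$, and write $x(A)=\sum_{e\in A}x_e$. Let $C_k(G)$ be the convex hull of the incidence vectors of the $k$-edge-colorable edge sets of $G$. Let $P_k(G)$ be the set of all $x\in[0,1]^E$ such that
\begin{align}
x(\delta(v))&\le k &&\text{for every } v\in V,\label{eq:deg}\\
x(E(S))&\le \tfrac k2(|S|-1) &&\text{for every } S\subseteq V \text{ of odd size.}\label{eq:odd}
\end{align}
These are Edmonds' matching inequalities~\cite{edmonds} multiplied by $k$, so $C_k(G)\subseteq P_k(G)$. For weights $w\in\mathbb Q^E$, let $\opt_k$ and $\lp_k$ be the maxima of $w\cdot x$ over $C_k(G)$ and $P_k(G)$. Thus $\opt_k$ is the largest weight of a $k$-edge-colorable subgraph, and $\opt_k\le\lp_k$.

\begin{theorem}\label{thm:main}
For every multigraph $G$ and every integer $k\ge1$,
\[
C_k(G)\subseteq P_k(G)\subseteq C_{k+2}(G).
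\]
Given $G$, $k$ and $w$, a polynomial-time algorithm finds a subgraph of weight at least $\lp_k\ge\opt_k$, together with a coloring of its edges with $k+2$ colors.
\end{theorem}

One of the two extra colors comes from the Goldberg--Seymour theorem. The other comes from the following rounding theorem, whose proof uses no result on edge coloring.

\begin{theorem}\label{thm:round}
Let $t\ge1$ be an integer, let $w\in\mathbb Q^E$, and let $x\in P_t(G)$ satisfy $x(\delta(v))\le t-1$ for every vertex $v$. Then one can find in polynomial time a set $H\subseteq E$ with
\[
w(H)\ge w\cdot x,\qquad \Delta(H)\le t,\qquad \Gamma(H)\le t.
\]
\end{theorem}

In particular, every point of $P_k(G)$ can be rounded to an integral point of $P_{k+1}(G)$ with no loss of weight. For $k\ge2$ the increase by one is necessary. Take a triangle with $k-1$ pendant edges at each vertex, and let $x$ be $\frac12$ on the triangle and $1$ elsewhere. Then $2x$ is a sum of $2k$ matchings, so $x\in P_k(G)$, and $x(E)=3k-\frac32$. But a subgraph of maximum degree at most $k$ that uses $j$ edges of the triangle has at most $\min\{3k-3+j,\,3k-j\}\le 3k-2$ edges.

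When the degrees of $G$ are small, fewer extra colors are needed.

\begin{theorem}\label{thm:small}
Let $G$ be a multigraph of maximum degree $\Delta$, and let $k\ge1$.
\begin{enumerate}[(i)]
\item If $\Delta<k$, then $C_k(G)=P_k(G)$ and the $k$-edge-colorable edge sets form a matroid. A $k$-edge-colorable subgraph of maximum weight can be found and colored in polynomial time.
\item If $\Delta=k$, then Theorem~\ref{thm:main} holds with $k+1$ in place of $k+2$.
\end{enumerate}
\end{theorem}

For $k\ge3$ it is NP-hard to decide whether a graph with $\Delta=k$ is $k$-edge-colorable~\cite{holyer,LG}. So the extra color in (ii) cannot be avoided unless $\mathrm P=\mathrm{NP}$. We do not know whether one extra color suffices for all graphs.

\subsection{Approximation Algorithms}

The {\sc Maximum $k$-Edge-Colorable Subgraph} problem (max $k$-ECS) was introduced by Feige, Ofek and Wieder~\cite{FOW}. They proved that it is APX-hard for each $k\ge2$, and obtained the ratio $k/(k+\mu)$ for graphs of edge multiplicity $\mu$. For unrestricted multiplicity and unit weights, they compute a subgraph with at least $\opt_k$ edges, maximum degree at most $k+1$, and density at most $k+\sqrt{k+1}+2$. The resulting ratio is $1-\Theta(1/\sqrt k)$. It is limited by the density, so the Goldberg--Seymour theorem alone does not improve it. For $4\le k\le13$, better ratios were obtained in~\cite{FKS}.

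The closest work in method is a recent paper of Rohwedder and Schnaars~\cite{RS} on scheduling the edges of a multigraph in blocks of time slots. They round degree and odd-set inequalities iteratively, raising the degree by at most $6$ and the density by at most $14$ in each block. They then apply the Goldberg--Seymour theorem, and we follow the same plan. They do not treat max $k$-ECS, but their argument appears to carry over to it with a larger constant in place of our $2$. Their rounding relaxes the odd-set inequalities. Ours keeps all of them, which leads to the sharp statements in Theorems~\ref{thm:round} and~\ref{thm:small}.

\begin{theorem}\label{thm:apx}
Max $k$-ECS in multigraphs with nonnegative edge weights has a polynomial-time $\frac{k}{k+2}$-approximation algorithm, where $k$ is part of the input. For $k\in\{4,5\}$ it has a $\frac{3k-1}{3k+3}$-approximation algorithm.
\end{theorem}

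Table~\ref{tab} compares these ratios with the earlier ones. The next theorem shows that a loss of order $1/k$ is unavoidable.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that, for every fixed $k\ge3$, it is NP-hard to approximate max $k$-ECS within $1-c/k$. This holds for unweighted multigraphs of maximum degree at most $k+1$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c||c|}
\hline
$k$ & previous ratio & reference & new ratio\\
\hline\hline
$4$ & $5/7$ & \cite{FKS} & $11/15$\\
$5$ & $11/15$ & \cite{FKS} & $7/9$\\
$6,8,10,12$ & $(2k+2)/(3k+2)$ & \cite{FKS} & $k/(k+2)$\\
$7,9,11,13$ & $(2k+1)/(3k)$ & \cite{FKS} & $k/(k+2)$\\
$\ge14$ & $k/\lceil k+\sqrt{k+1}+2\rceil$ & \cite{FOW}, see \cite{FKS} & $k/(k+2)$\\
\hline
\end{tabular}
\caption{\label{tab}Ratios for max $k$-ECS with no bound on the edge multiplicity.}
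\end{table}

\subsection{Preliminaries}

We identify a set $A\subseteq E$ with the subgraph $(V,A)$. Its incidence vector is $\chi^A$, and we write $\deg_A(v)=|A\cap\delta(v)|$ and $A(S)=A\cap E(S)$. An \emph{odd set} is a vertex set of odd size; singletons are allowed.

We use the Goldberg--Seymour theorem in the following form. The existence of the coloring is proved in~\cite{CJZ}. The algorithm is from Jing's preprint~\cite{jing}, and we need it only to output colorings, never to choose subgraphs.

\begin{theorem}[\cite{CJZ,jing}]\label{thm:GS}
Let $q$ be an integer. A multigraph $H$ with $\Delta(H)\le q-1$ and $\Gamma(H)\le q$ is $q$-edge-colorable, and such a coloring can be computed in polynomial time.
\end{theorem}

We also use three standard facts on linear programs.
\begin{enumerate}[(L1)]
\item Given a nonnegative vector satisfying \eqref{eq:deg}, one can find a violated inequality \eqref{eq:odd}, or certify that there is none, in polynomial time~\cite{PR}.
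\item For a nonempty rational polytope with a polynomial-time separation algorithm and inequalities of polynomial encoding length, an extreme point maximizing a given linear function can be found in polynomial time~\cite{GLS}.
\item Let $x$ be an extreme point of a polytope. If moving in a direction $d$ preserves every defining constraint that holds with equality at $x$, then $d=0$.
\end{enumerate}

A \emph{state} is a pair $(I,F)$ of disjoint edge sets. The edges of $I$ have been accepted, those of $F$ are undecided, and the others have been rejected. A vector $x\in[0,1]^E$ \emph{agrees} with the state if it is $1$ on $I$ and $0$ outside $I\cup F$. To \emph{update} the state by such a vector, we move the edges $e\in F$ with $x_e=1$ to $I$, and remove those with $x_e=0$ from $F$. The vector agrees with the updated state, and $I\cup F$ does not grow.

\subsection{Our Approach and Organization of the Paper}

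The main observation is that two odd sets for which \eqref{eq:odd} is an equality can meet in an even number of vertices only if \eqref{eq:deg} is an equality at all of these vertices. So wherever the degrees are strictly below the density bound, the odd-set inequalities behave like the rank inequalities of a matroid. Degree bounds on a matroid can be handled with additive error one by the iterative relaxation of Singh and Lau~\cite{SL} and Kir\'aly, Lau and Singh~\cite{KLS}. In our setting this error can use up the whole gap between the degree bound and the density bound. However, it does so only at vertices that have no fractional edges left, and these turn out to be harmless.

Section~\ref{sec:struct} makes this precise. It uses the standard uncrossing inequalities for odd sets (see~\cite{schrijver}) and the fractional charging scheme of Bansal, Khandekar and Nagarajan~\cite{BKN}. Section~\ref{sec:triples} gives a second rounding, which controls only three-vertex sets and is used for $k=4,5$. Section~\ref{sec:proof} proves Theorems~\ref{thm:main}--\ref{thm:small}, and Section~\ref{sec:apx} proves Theorems~\ref{thm:apx} and~\ref{thm:hard}.

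\section{The structure of extreme points}\label{sec:struct}

Fix an integer $t\ge1$ for this section.

\subsection{Tight sets}

An odd set $S$ is \emph{tight} for $x\in P_t(G)$ if $x(E(S))=\frac t2(|S|-1)$.

\begin{lemma}\label{lem:cross}
Let $S$ and $T$ be tight for $x\in P_t(G)$.
\begin{enumerate}[(a)]
\item If $|S\cap T|$ is odd, then $S\cap T$ and $S\cup T$ are tight, and $x_e=0$ for every edge $e$ between $S\setminus T$ and $T\setminus S$.
\item If $|S\cap T|$ is even, then $x(\delta(v))=t$ for every $v\in S\cap T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=x(E(S))+x(E(T))=\frac t2(|S|+|T|-2)$.

(a) The sets $S\cap T$ and $S\cup T$ are odd. If $B$ is the set of edges between $S\setminus T$ and $T\setminus S$, then
\[
\sigma+x(B)=x(E(S\cap T))+x(E(S\cup T))\le\tfrac t2\big(|S\cap T|+|S\cup T|-2\big)=\sigma.
\]
Hence $x(B)=0$ and both sets are tight.

(b) The sets $S\setminus T$ and $T\setminus S$ are odd. Comparing the coefficients of each edge gives the first inequality in
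\begin{align*}
\sigma&\le x(E(S\setminus T))+x(E(T\setminus S))+\sum_{v\in S\cap T}x(\delta(v))\\
&\le\tfrac t2\big(|S\setminus T|+|T\setminus S|-2\big)+t\,|S\cap T|=\sigma.
\end{align*}
So the second inequality is an equality term by term.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $x\in P_t(G)$ and $F=\{e:0<x_e<1\}$. Assume that $x(\delta(v))<t$ for every vertex $v$ incident with $F$. Then there are pairwise disjoint subsets of $F$, called \emph{cells}, such that
\begin{enumerate}[(i)]
\item for every tight set $S$, the set $F(S)$ is a union of cells;
\item for every cell $Z$, the number $x(Z)$ is a positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A=\{F(S):S\text{ is tight}\}$. For each $A\in\mathcal A$ the number $x(A)$ is an integer, because $\frac t2(|S|-1)$ is an integer and $x$ is integral outside $F$.

Suppose that two members $F(S)$ and $F(T)$ of $\mathcal A$ share an edge. Then $S\cap T$ contains a vertex incident with $F$, so $|S\cap T|$ is odd by Lemma~\ref{lem:cross}(b). By Lemma~\ref{lem:cross}(a),
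\[
F(S)\cap F(T)=F(S\cap T)\in\mathcal A\quad\text{and}\quad F(S)\cup F(T)=F(S\cup T)\in\mathcal A.
\]
By repeatedly merging intersecting members, we can write any union $U$ of members of $\mathcal A$ as a union of disjoint members. Hence $x(U)$ is an integer for every such $U$.

Call two edges of $\bigcup\mathcal A$ equivalent if they lie in the same members of $\mathcal A$, and let the cells be the equivalence classes. Then (i) holds. For a cell $Z$, let $A$ be the intersection of the members containing $Z$, and let $U$ be the union of the members disjoint from $Z$. Then $A\in\mathcal A$ and $Z=A\setminus U$. So $x(Z)=x(A\cup U)-x(U)$ is an integer. It is positive because $Z$ is a nonempty subset of $F$.
\end{proof}

\subsection{Sending charges}

\begin{definition}
A vertex $v$ is \emph{heavy} in a state $(I,F)$ if $\deg_{I\cup F}(v)\ge t+1$. The polytope $R(I,F)$ consists of the vectors $x\in P_t(G)$ that agree with $(I,F)$ and satisfy $x(\delta(v))\le t-1$ at every heavy vertex $v$.
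\end{definition}

\begin{lemma}\label{lem:progress}
If $F\ne\emptyset$ and $x$ is an extreme point of $R(I,F)$, then $x_e\in\{0,1\}$ for some $e\in F$.
\end{lemma}

\begin{proof}
Suppose that $0<x_e<1$ for all $e\in F$. Let $v$ be incident with $F$. If $v$ is heavy, then $x(\delta(v))\le t-1$. Otherwise $x(\delta(v))<\deg_{I\cup F}(v)\le t$. So Lemma~\ref{lem:cells} applies. Let $\mathcal Z$ be the set of cells and let $W$ be the set of heavy vertices.

Consider the $|\mathcal Z|+|W|$ vectors
\begin{equation}\label{eq:span}
\chi^Z\quad(Z\in\mathcal Z),\qquad \chi^{F\cap\delta(v)}\quad(v\in W).
\end{equation}
Let $d$ be supported on $F$ and orthogonal to all of them. Moving in direction $d$ preserves the degree of each heavy vertex. By Lemma~\ref{lem:cells}(i) it preserves $x(E(S))$ for each tight set $S$. It also preserves each equality $x(\delta(v))=t$, since such a vertex is not incident with $F$. By (L3), $d=0$. Thus the vectors \eqref{eq:span} span $\mathbb R^F$, and $|F|\le|\mathcal Z|+|W|$.

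Give each edge $e\in F$ a charge of $1$. It sends $x_e$ to its cell, if it has one, and $(1-x_e)/2$ to each of its heavy ends. Every cell receives at least $1$, by Lemma~\ref{lem:cells}(ii). Every heavy vertex $v$ receives
\[
\frac12\sum_{e\in F\cap\delta(v)}(1-x_e)=\frac{\deg_{I\cup F}(v)-x(\delta(v))}2\ge\frac{(t+1)-(t-1)}2=1.
\]
It follows that $|F|=|\mathcal Z|+|W|$, so the vectors \eqref{eq:span} are linearly independent. It also follows that every edge sends all of its charge. So every edge of $F$ lies in a cell and has two heavy ends. But then
\[
\sum_{v\in W}\chi^{F\cap\delta(v)}=2\chi^F=2\sum_{Z\in\mathcal Z}\chi^Z,
\]
which is a nontrivial linear dependence since $F\ne\emptyset$.
\end{proof}

\section{Rounding with three-vertex sets}\label{sec:triples}

In this section the degree bound is kept exactly, and the inequalities for sets of three vertices (\emph{triples}) are relaxed by one. Larger odd sets are ignored.

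\begin{lemma}\label{lem:half}
Given $G$, $w$ and $k\ge2$, one can find in polynomial time a state $(I,F)$ such that
\begin{enumerate}[(i)]
\item $F$ is a union of vertex-disjoint odd cycles (possibly none);
\item $\deg_I(v)=k-1$ on these cycles, and $\deg_I(v)\le k$ elsewhere;
\item every triple spans at most $k+1$ edges of $I\cup F$;
\item $w(I)+\frac12w(F)\ge\lp_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a triple \emph{crowded} if it spans at least $k+2$ edges of $I\cup F$. Let $Q(I,F)$ consist of the vectors $x$ that agree with $(I,F)$, satisfy $x(\delta(v))\le k$ for every vertex $v$, and satisfy $x(E(S))\le k$ for every crowded triple $S$. Note that $P_k(G)\subseteq Q(\emptyset,E)$.

Start from $(\emptyset,E)$. Find an extreme point $x$ of $Q(I,F)$ of maximum weight, update the state by $x$, and repeat until the state does not change. An update creates no crowded triple, so $x$ stays feasible and the optimum never decreases. After at most $|E|+1$ rounds we have an extreme point $x$ of $Q(I,F)$ with $w\cdot x\ge\lp_k$ and $0<x_e<1$ for all $e\in F$.

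By (L3), no two edges $e,f\in F$ are parallel, since the direction $\chi^{\{e\}}-\chi^{\{f\}}$ would preserve all degrees and all triples. A crowded triple $S$ satisfies
\[
\sum_{e\in F(S)}(1-x_e)=|(I\cup F)(S)|-x(E(S))\ge2.
\]
The sum has at most three terms, each less than $1$. Therefore
\begin{equation}\label{eq:triangle}
F(S)\text{ is a triangle and }x(F(S))\le1\quad\text{for every crowded triple }S.
\end{equation}

Let $W$ be the set of vertices $v$ incident with $F$ that have $x(\delta(v))=k$. Among the crowded triples $S$ with $x(E(S))=k$, choose a maximal family $\mathcal T$ whose members pairwise share at most one vertex. Any other such triple $S$ shares two vertices $a,b$ with some $T\in\mathcal T$, and then
\[
2k=x(E(S))+x(E(T))\le x(\delta(a))+x(\delta(b))\le2k.
\]
Equality implies that $a,b\in W$ and $\chi^{F(S)}=\chi^{F\cap\delta(a)}+\chi^{F\cap\delta(b)}-\chi^{F(T)}$. So by (L3) the vectors $\chi^{F\cap\delta(v)}$ for $v\in W$ and $\chi^{F(T)}$ for $T\in\mathcal T$ span $\mathbb R^F$. In particular, $|F|\le|W|+|\mathcal T|$.

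Consider a vertex $v$ incident with $F$. Put $d=\deg_F(v)$, and let $r$ be the number of triples of $\mathcal T$ that contain $v$. Their triangles are edge-disjoint, so $d\ge2r$. We claim that
\begin{equation}\label{eq:local}
d/2\ \ge\ |W\cap\{v\}|+r/3,
\end{equation}
with equality only if $v\in W$, $r=0$ and $d=2$. Note that for $v\in W$ the number $x(F\cap\delta(v))$ is a positive integer.

\mycase{1.} $v\notin W$. Since $d\ge\max\{1,2r\}$, we have $d/2>r/3$.

\mycase{2.} $v\in W$ and $r=0$. A single edge of $F$ cannot have an integer value, so $d\ge2$.

\mycase{3.} $v\in W$ and $r=1$. By \eqref{eq:triangle}, the two triangle edges at $v$ have total value less than $1$. So $d\ge3$, and $d/2>4/3$.

\mycase{4.} $v\in W$ and $r\ge2$. Then $d/2\ge r>1+r/3$.

Summing \eqref{eq:local} gives $|F|\ge|W|+|\mathcal T|$, so equality holds at every vertex. Hence $\mathcal T$ is empty and $F$ is a union of disjoint cycles with all vertices in $W$. At each of these vertices the two values on $F$ add up to $1$, which gives (ii). No cycle is even, since alternating signs along it would give a nonzero vector orthogonal to the spanning family. This proves (i), and it forces $x_e=\frac12$ on $F$, which gives (iv). Finally, \eqref{eq:triangle} now shows that no triple is crowded, which is (iii).
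\end{proof}

\begin{lemma}\label{lem:cycles}
Given $G$, $w\ge0$ and $k\ge2$, one can find in polynomial time a set $H\subseteq E$ such that $\Delta(H)\le k$, every triple spans at most $k+1$ edges of $H$, and $w(H)\ge(1-\frac1{3k})\lp_k$.
\end{lemma}

\begin{proof}
Take $(I,F)$ from Lemma~\ref{lem:half}, start with $H=I$, and put $p=\frac{k-1}{2k}$. On each cycle $C$ of $F$ choose a uniformly random vertex $v$, and let $M$ be the perfect matching of the path $C-v$. With probability $1-p$, add $M$ to $H$. Otherwise add $E(C)\setminus M$, and discard one of the $k-1$ edges of $I$ at $v$, chosen uniformly. In every outcome $H\subseteq I\cup F$ and $\Delta(H)\le k$.

By symmetry, an edge of a cycle of length $\ell$ is added with probability
\[
\frac1\ell\Big(\frac{\ell-1}2+p\Big)=\frac12\Big(1-\frac1{k\ell}\Big)\ge\frac12\Big(1-\frac1{3k}\Big).
\]
An edge of $I$ is discarded at a given end with probability at most $\frac{p}{3(k-1)}=\frac1{6k}$.

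Let the \emph{profit} of a cycle be the weight it adds minus the weight it discards. Then $w(H)$ is at least $w(I)$ plus the sum of the profits. The expectation of this lower bound is at least $(1-\frac1{3k})(w(I)+\frac12w(F))$. A cycle of length $\ell$ has $k\ell$ outcomes, so we can choose the most profitable one deterministically.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{algorithm}\label{alg}
The input is a multigraph $G$, weights $w$ and an integer $t\ge1$.
\begin{enumerate}
\item Set $(I,F):=(\emptyset,E)$.
\item While $F\ne\emptyset$, find an extreme point $y$ of $R(I,F)$ that maximizes $w\cdot y$, and update the state by $y$.
\item Return $I$.
\end{enumerate}
\end{algorithm}

By Lemma~\ref{lem:progress}, each iteration removes an edge from $F$, so there are at most $|E|$ iterations. To separate over $R(I,F)$, we first check its polynomially many edge and degree constraints, and then apply (L1) with $t$ in place of $k$. By (L2), each iteration takes polynomial time.

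\begin{proof}[Proof of Theorem~\ref{thm:round}]
We may assume that $E\ne\emptyset$. Run Algorithm~\ref{alg}. The given point $x$ lies in $R(\emptyset,E)$. An update creates no heavy vertex, so the point $y$ of each iteration lies in the polytope of the next one. Hence all these polytopes are nonempty, and $w\cdot y\ge w\cdot x$ throughout. In the last iteration $y=\chi^H$, where $H$ is the returned set. Since $\chi^H\in P_t(G)$, we have $\Delta(H)\le t$ and $\Gamma(H)\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in P_k(G)$ have weight $\lp_k$. It satisfies the assumptions of Theorem~\ref{thm:round} with $t=k+1$. We obtain a set $H$ with $w(H)\ge\lp_k$ and $\Delta(H),\Gamma(H)\le k+1$. Theorem~\ref{thm:GS} colors $H$ with $k+2$ colors.

Thus $\lp_k\le\opt_{k+2}$ for all rational weights, of any sign. A point of $P_k(G)\setminus C_{k+2}(G)$ would be strictly separated from $C_{k+2}(G)$ by a rational hyperplane, so there is no such point.
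\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $t=k$ in case (i) and $t=k+1$ in case (ii). In both cases $\Delta\le t-1$, so Theorem~\ref{thm:round} applies to every point of $P_k(G)$. It gives a set $H$ with $w(H)\ge\lp_k$ and $\Gamma(H)\le t$. Since $\Delta(H)\le\Delta\le t-1$, Theorem~\ref{thm:GS} colors $H$ with $t$ colors. As before, $P_k(G)\subseteq C_t(G)$.

It remains to verify the matroid exchange property when $\Delta<k$. Let $H$ and $J$ be $k$-edge-colorable, and suppose that adding any one edge of $J\setminus H$ to $H$ destroys this property. By Theorem~\ref{thm:GS}, each edge of $J\setminus H$ lies inside a set that is tight for $\chi^H\in P_k(G)$. No vertex has degree $k$, so by Lemma~\ref{lem:cross} the union of two intersecting tight sets is tight. Hence the maximal tight sets are disjoint. Inside each of them $J$ has at most as many edges as $H$, and all other edges of $J$ belong to $H$. Therefore $|J|\le|H|$.
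\end{proof}

\section{Approximation Algorithms}\label{sec:apx}

\subsection{The ratios}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Take the coloring from Theorem~\ref{thm:main} and keep its $k$ heaviest color classes. Their weight is at least $\frac k{k+2}\lp_k\ge\frac k{k+2}\opt_k$.

For $k\in\{4,5\}$, take $H$ from Lemma~\ref{lem:cycles}. A triple spans at most $k+1$ edges of $H$. Since $\Delta(H)\le k$, a set of $2s+1\ge5$ vertices spans at most
\[
\lfloor k(2s+1)/2\rfloor=ks+2\le(k+1)s
\]
edges of $H$. Thus $\Gamma(H)\le k+1$, and Theorem~\ref{thm:GS} colors $H$ with $k+1$ colors. The $k$ heaviest classes weigh at least $\frac k{k+1}(1-\frac1{3k})\lp_k=\frac{3k-1}{3k+3}\lp_k$.
\end{proof}

\subsection{Hardness of approximation}

We reduce from minimum vertex cover, using gadgets whose number of vertices does not depend on $k$. Fix $k\ge3$. Let $B$ be a simple graph without isolated vertices, with edges numbered $1,\dots,m$. We construct a multigraph $G$.

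For each edge $i=uv$ of $B$, create a \emph{ring} on seven new vertices, in the cyclic order
\[
z_i,\ a_{i,u},\ b_{i,u},\ p_i,\ q_i,\ a_{i,v},\ b_{i,v}.
\]
Join each of the pairs $a_{i,u}b_{i,u}$, $p_iq_i$ and $a_{i,v}b_{i,v}$ by $k-1$ parallel edges, which we call a \emph{bundle}. Join each of the other four consecutive pairs by a single edge. A ring has $3k+1$ edges. We say that $u$ \emph{owns} the vertices $a_{i,u},b_{i,u}$ and the bundle between them, and likewise for $v$.

For each vertex $u$ of $B$, with incident edges $i_1<\dots<i_d$, add a \emph{link} from $b_{i_j,u}$ to $a_{i_{j+1},u}$ for $j=1,\dots,d-1$. Links are ordinary undirected edges; the direction only records that each link goes from an earlier ring to a later one. If $L$ is the number of links, then $|E(G)|=(3k+1)m+L$. The ends of links have degree $k+1$, and all other vertices have degree at most $k$.

\begin{lemma}\label{lem:sound}
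From a $k$-edge-colorable set $H\subseteq E(G)$ one can compute in polynomial time a vertex cover of $B$ of size at most $(3k+1)m-|H|$.
\end{lemma}

\begin{proof}
Put $D=E(G)\setminus H$. Let $D_u$ be the set of edges of $D$ incident with a vertex owned by $u$. No edge joins vertices with different owners, so the sets $D_u$ are disjoint.

Let $u$ have degree $d$ in $B$. The $2(d-1)$ ends of its links have degree $k+1$, so each is incident with $D_u$. Ignoring multiplicities, these ends induce a path (empty if $d=1$) whose only perfect matching consists of the links. Hence $|D_u|\ge d-1$, and equality holds only if $D_u$ is the set of links of $u$.

Let $X$ be the set of vertices $u$ with $|D_u|\ge\deg_B(u)$. A matching contains at most three edges of a ring, so every ring has an edge in $D$. If an edge $i$ of $B$ is not covered by $X$, then this edge of $D$ must lie in the bundle $p_iq_i$, and so it lies in no set $D_u$. Thus, if $X$ leaves $r$ edges uncovered, then $|D|\ge L+|X|+r$. Adding one end of each uncovered edge to $X$ gives a vertex cover of size at most $|D|-L=(3k+1)m-|H|$.
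\end{proof}

\begin{lemma}\label{lem:complete}
If $X$ is a vertex cover of $B$, then $G$ has a $k$-edge-colorable subgraph with $(3k+1)m-|X|$ edges.
\end{lemma}

\begin{proof}
For $u\notin X$, delete the links of $u$. For $u\in X$, delete one edge from each bundle owned by $u$, and call these bundles \emph{thin}. This deletes $L+|X|$ edges. Every ring has one or two thin bundles, and the remaining links meet only thin bundles.

We color the rings in the order $1,\dots,m$. With each ring we also color the links that leave it. So when we reach ring $i$, the links that enter it already have colors.

For each thin bundle $a_{i,u}b_{i,u}$, let $\beta_u$ be the color of the link entering $a_{i,u}$, or an arbitrary color if there is no such link. Since $k\ge3$, some color $\alpha$ differs from these at most two colors. Walk around the ring from $z_i$, and let $v$ be the owner of the last thin bundle. Give color $\alpha$ to the single edges of the ring before that bundle, and color $\beta_v$ to those after it. A link leaving $b_{i,v}$ gets color $\alpha$. If there is an earlier thin bundle, owned by $u$, then a link leaving $b_{i,u}$ gets color $\beta_u$.

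The two edges at $z_i$ have different colors. At each end of a thin bundle owned by $u$, the edges outside the bundle have distinct colors from $\{\alpha,\beta_u\}$. So the other $k-2$ colors can be used on the bundle. Every other bundle meets just two further edges, and they have the same color. So the other $k-1$ colors can be used on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Minimum vertex cover is APX-hard in graphs of maximum degree three~\cite{AK}. So there is an $\varepsilon\in(0,1)$ such that finding a $(1+\varepsilon)$-approximation in these graphs is NP-hard. Put $c=\varepsilon/10$.

Let $B$ be such a graph, with isolated vertices removed, and let $\tau$ be the size of its minimum vertex cover. Then $m\le3\tau$. Apply a $(1-c/k)$-approximation algorithm for max $k$-ECS to $G$. By Lemma~\ref{lem:complete}, it returns a set $H$ with $|H|\ge(1-c/k)\big((3k+1)m-\tau\big)$. Lemma~\ref{lem:sound} turns $H$ into a vertex cover of size at most
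\[
(3k+1)m-|H|\ \le\ \tau+\frac ck(3k+1)m\ \le\ \Big(1+\frac{3c(3k+1)}k\Big)\tau\ \le\ (1+\varepsilon)\tau,
\]
where the last step uses $k\ge3$.
\end{proof}

\end{document}
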